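\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\Nm}{\mathbf N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ud}{ud}

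\title[Frobenius fields via a second moment]
{Frobenius fields of abelian varieties via a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an absolutely simple non-CM abelian variety over a number field, with connected monodromy groups. Burungale, Hida and Lai proved that a given number field occurs as the Frobenius field of $A$ only at a set of places of density zero, with a power saving under the GRH. We deduce both results from one second moment inequality for the number of Borel subgroups fixed by Frobenius. The argument also improves the exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At each place of good reduction, the Frobenius eigenvalues of an abelian variety generate a number field, called the Frobenius field. Without complex multiplication, one expects any particular field to occur rarely. Burungale--Hida--Lai \cite{BHL} established this for connected monodromy, in a qualitative and a quantitative form. The purpose of this note is to give a short proof of both.

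\subsection*{Main results}
Throughout, $A$ is an absolutely simple non-CM abelian variety of dimension $g$ over a number field $K$, whose $p$-adic monodromy groups are connected (cf.~\S\ref{ss:Gal}). For a place $v$ of good reduction, write $\Nm v$ for its norm, $P_v\in\Z[x]$ for the characteristic polynomial of Frobenius, and $F(A,v)$ for the splitting field of $P_v$. Given a number field $M$, put
\[
 S_{A,M}=\{v \mid F(A,v)\cong M\},\qquad
 S_{A,M}(X)=\{v\in S_{A,M}\mid \Nm v\le X\}.
\]

\begin{thm}\label{thmA}
For every number field $M$,
\[
 \ud(S_{A,M}):=\limsup_{X\to\infty}
 \frac{|S_{A,M}(X)|}{|\{v\mid \Nm v\le X\}|}=0 .
\]
\end{thm}

Let $d$ and $r$ be the dimension and the rank of the semisimple quotient of the Mumford--Tate group $\G$ of $A$.

\begin{thm}\label{thmB}
Assume the GRH for the zeta functions in Remark~\ref{rmk:GRH}. Then
\[
 |S_{A,M}(X)|\ll_{A,K} X^{1-\frac1{2d}}\log X
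\]
uniformly in the number field $M$ and in $X\ge2$.
\end{thm}

Theorem~\ref{thmA} is \cite[Theorem 1.1]{BHL}. Since $2d<3d-r+2$, Theorem~\ref{thmB} implies \cite[Theorem 1.3]{BHL}, where the bound is $O_{A,K,\varepsilon}(X^{1-\frac1{3d-r+2}+\varepsilon})$. In the generic case $d=2g^2+g$, and the denominator $6g^2+2g+2$ of \emph{loc.~cit.} improves as follows.

\begin{cor}
If $\G=\mathrm{GSp}_{2g}$ in Theorem~\ref{thmB}, then
$|S_{A,M}(X)|\ll_{A,K}X^{1-\frac{1}{4g^2+2g}}\log X$.
\end{cor}

\begin{remark}\label{rmk:GRH}
The GRH is needed for the Dedekind zeta functions of $M$ and of fields between $K$ and $K(A[pq])$, where $p\neq q$ are large primes split in $M$. These are among the $L$-functions allowed in \cite[Remark 1.5]{BHL}: take the Hecke characters there to be trivial.
\end{remark}

\subsection*{About the proof}
We start from an idea of \cite{BHL}: if $p$ splits completely in $M$ and $v\in S_{A,M}$, then $\Frob_v$ should lie in a rational Borel subgroup of the mod $p$ monodromy group. That paper sieves with the union of these subgroups. We instead count how many of them contain $\Frob_v$.

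The count is the character of a transitive permutation representation, so its mean is $1$. For $v\in S_{A,M}$ it is at least $2$, unless $\Frob_v$ lies on a certain hypersurface. The counts at two primes are almost always uncorrelated, and so a variance estimate shows that such $v$ are rare (cf.~Proposition~\ref{prop:Phi}). This shortens the proof in three places.
\begin{itemize}
\item The mean and variance are numbers of orbits, given by Sylow's theorem and the Bruhat decomposition. We need no volumes of conjugacy classes of tori, nor their distribution in cosets.
\item Only pairs of primes interact. The Selberg sieve is not needed, and Serre's independence theorem, with its auxiliary field extension, is replaced by the fact that $p$ seldom divides $|\GL_{2g}(\F_q)|$.
\item Summing a permutation character over places amounts to counting primes in one number field, here of small degree. The prime ideal theorem thus replaces the Murty--Murty--Saradha estimate and the proof of Artin holomorphy for Borel subgroups.
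\end{itemize}
As in \cite{BHL}, the Galois image is controlled by the theorems of Serre--Wintenberger and Deligne. We also borrow from \cite{BHL} the device which gives uniformity in $M$, namely bounding its discriminant by means of one place in $S_{A,M}(X)$.

\subsection*{The prior work and prospects}
For elliptic curves the problem goes back to Lang--Trotter and Serre \cite[\S8.2]{S1}. Over $\Q$, Zywina \cite{Z2} obtains the exponent $4/5$ under the GRH, which is better than our $5/6$. Bloom \cite{Bl} treats generic abelian varieties. Under the Mumford--Tate conjecture, Theorem~\ref{thmA} also follows from \cite[Theorem 1.5]{Z1}.

The second moment method is Tur\'an's \cite{Tu}. For an elliptic curve, our count minus one is the Legendre symbol of the discriminant of $P_v$ modulo $p$, unless Frobenius is scalar modulo $p$. The argument is then a form of the square sieve of Cojocaru--Fouvry--Murty \cite{CFM}, and is close to the moment computations for Elkies primes in \cite{SS,BK}. The principle of replacing an indicator function by a class function with a smaller Chebotarev error term is developed by Bella\"iche \cite{Be}.

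A disconnected reductive group still permutes the Borel subgroups of its identity component. The method may therefore help to remove the connectedness hypothesis, a question raised in \cite{BHL}. We do not pursue this here.

\subsection*{Plan}
Section~\ref{s:pre} recalls the input on Galois images. Section~\ref{s:grp} treats the action of a finite adjoint group on its Borel subgroups. Section~\ref{s:main} establishes the second moment inequality and deduces the two theorems.

\section{Backdrop}\label{s:pre}

Implied constants depend at most on $A$ and $K$. In particular, they never depend on $M$ or on a prime $p$.

\subsection{Galois representations}\label{ss:Gal}
Let $G_K$ be the absolute Galois group of $K$. Its action on the Tate module $T_pA$ is unramified at each place $v\nmid p$ of good reduction, and the arithmetic Frobenius $\Frob_v$ has characteristic polynomial $P_v$. The complex roots of $P_v$ have absolute value $(\Nm v)^{1/2}$.

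Let $\G_p$ be the Zariski closure of the image of $G_K$ in the $\Z_p$-group scheme $\GL_{T_pA}$. Its generic fibre is the $p$-adic monodromy group, which we have assumed to be connected.

\begin{thm}\label{thm:image}\leavevmode
\begin{enumerate}
\item For all large $p$, the group $\G_p$ is reductive over $\Z_p$, with connected fibres. The image of $G_K$ in $\G_p(\F_p)\subseteq\Aut(A[p])$ has index $O(1)$.
\item The generic fibre of $\G_p$ is contained in $\G_{\Q_p}$.
\end{enumerate}
\end{thm}

Part (1) is due to Serre, Larsen--Pink and Wintenberger \cite{S2,LP,W}; see \cite[Proposition 2.10]{Z1} for this formulation. Part (2) is due to Deligne \cite[Proposition 6.2]{De}.

\subsection{The adjoint quotient}
For large $p$, let $\bH_p$ be the adjoint group of the special fibre of $\G_p$. We obtain a representation
\[
 \overline\rho_p:G_K\to\bH_p(\F_p)
\]
which factors through the Galois group of $K(A[p])/K$. Denote its image by $\Gamma_p$.

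\begin{lm}\label{lm:adj}
For all large $p$, the following hold.
\begin{enumerate}
\item The group $\bH_p$ is non-trivial, and $\dim\bH_p\le d$. In particular $d\ge3$.
\item The index of $\Gamma_p$ in $\bH_p(\F_p)$ is $O(1)$, and $\Gamma_p$ contains all elements of $p$-power order.
\item If $p$ splits completely in $M$, $v\in S_{A,M}$ and $v\nmid p$, then the eigenvalues of $\overline\rho_p(\Frob_v)$ on $\Lie\bH_p$ lie in $\F_p$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The two fibres of $\G_p$ have the same root datum, so comparing derived groups in Theorem~\ref{thm:image}(2) gives $\dim\bH_p\le d$. If $\bH_p$ were trivial, the monodromy group would be a torus. By Faltings \cite{Fa} its commutant is $\End(A)\otimes\Q_p$, which over $\overline\Q_p$ would be a product of matrix algebras with sizes adding up to $2g$. Then $A$ would have CM.

(2) The derived group of the special fibre maps to $\bH_p$ by an isogeny of degree $O(1)$, and isogenous connected groups have equally many $\F_p$-points \cite[16.8]{Bo}. Hence the image of $\G_p(\F_p)$ has index $O(1)$, and so does $\Gamma_p$. Once $p$ exceeds this index, an element of $p$-power order fixes every coset of $\Gamma_p$.

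(3) The polynomial $P_v$ splits into linear factors modulo $p$. So the eigenvalues of $\Frob_v$ on $\End(A[p])$, and on its subspace $\Lie\G_{p,\F_p}$, lie in $\F_p$. Passing to the adjoint group preserves the roots, hence the eigenvalues other than $1$.
\end{proof}

\section{Results on finite reductive groups}\label{s:grp}

Let $\bH$ be a non-trivial connected adjoint semisimple group over $\F_p$, of dimension $m\le d$. Let $2n$ be the number of its absolute roots and $W$ its absolute Weyl group, so that $2n\le m-1$ and $2\le|W|\ll1$. Put $H=\bH(\F_p)$. The order formula gives $|H|\ge(p-1)^m$.

\subsection{Borel subgroups}
Let $Y$ be the set of Borel subgroups of $\bH$ defined over $\F_p$. We recall some standard facts \cite[\S\S21, 24]{MT}. The set $Y$ is non-empty and $H$ acts transitively on it by conjugation. For $\mathbf B\in Y$, the $\F_p$-points of its unipotent radical form a Sylow $p$-subgroup $U$ of $H$, with order $p^n$ and normaliser $\mathbf B(\F_p)$. By the Bruhat decomposition, $U$ has at most $|W|$ orbits on $Y$.

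\begin{lm}\label{lm:orbits}
We have $|Y|^2\ll p^{d-1}$. A subgroup of $H$ which contains all elements of $p$-power order is transitive on $Y$ and has $O(1)$ orbits on $Y\times Y$.
\end{lm}

\begin{proof}
The first claim follows from $|Y|\le|W|p^n$. The facts above identify $Y$ with the set of Sylow $p$-subgroups of $H$. These are also the Sylow $p$-subgroups of the given subgroup, which therefore permutes them transitively. Its stabiliser of $\mathbf B$ contains $U$, so it has at most $|W|$ orbits on $Y\times Y$.
\end{proof}

\subsection{Exceptional elements}

\begin{defn}\label{def:E}
An element $h\in H$ is \emph{exceptional} if its eigenvalues on $\Lie\bH$ all lie in $\F_p$, but it fixes at most one point of $Y$.
\end{defn}

\begin{prop}\label{prop:E}
The number of exceptional elements is $O(p^{m-1})$.
\end{prop}

\begin{proof}
Let $h\in\bH(\overline\F_p)$, and choose a maximal torus containing its semisimple part $s$. Then
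\[
 \det(x-\Ad h)=(x-1)^{m-2n-1}Q_h(x),\qquad
 Q_h(x)=(x-1)\prod_\alpha\bigl(x-\alpha(s)\bigr),
\]
where $\alpha$ runs over the roots. The discriminant $D(h)$ of $Q_h$ is a polynomial of degree $O(1)$ in the entries of $\Ad h$. It does not vanish identically on $\bH$, because the roots are distinct non-trivial characters of the torus.

The map $\Ad$ embeds $\bH$ as a geometrically irreducible closed subvariety of $\End(\Lie\bH)$. Its degree is $O(1)$, since over $\overline\F_p$ the embedding comes from one of finitely many Chevalley groups over $\Z$. By B\'ezout's theorem the hypersurface $D=0$ in $\bH$ has degree $O(1)$, and so it has $O(p^{m-1})$ rational points \cite[Lemma 1]{LW}.

It remains to see that every exceptional element lies on this hypersurface. Suppose that $h\in H$ has its eigenvalues in $\F_p$ and $D(h)\ne0$. Then $s$ is regular, so its connected centraliser $\bT$ is a maximal torus defined over $\F_p$. This torus contains $h$ \cite[11.12]{Bo}. The $p$-power Frobenius $\phi$ permutes the roots of $\bT$, and
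\[
 (\phi\alpha)(h)=\alpha(h)^p=\alpha(h).
\]
The values $\alpha(h)$ are distinct, so $\phi$ fixes every root. Thus all $|W|\ge2$ Borel subgroups containing $\bT$ are defined over $\F_p$, and $h$ fixes each of them.
\end{proof}

\begin{remark}
Rationality of the eigenvalues alone does not place an element in a rational Borel subgroup. For odd $p$, the involution in a non-split torus of $\mathrm{PGL}_2(\F_p)$ has eigenvalues $1,-1,-1$ and no fixed point on $\mathbb P^1(\F_p)$.
\end{remark}

\section{Proof of the main theorems}\label{s:main}

\subsection{Preliminaries}\label{ss:prep}
Fix $c\ge2$, depending only on $A$ and $K$, such that Lemma~\ref{lm:adj} holds for $p>c$. For such $p$, let $Y_p$ be the set of rational Borel subgroups of $\bH_p$, and $E_p$ the set of exceptional elements. The group $G_K$ acts on $Y_p$ through $\overline\rho_p$. Define class functions on $G_K$ by
\[
 \chi_p(\sigma)=|Y_p^\sigma|-1,\qquad
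 e_p(\sigma)=\mathbf 1_{E_p}\bigl(\overline\rho_p(\sigma)\bigr).
\]
Integrals are taken against the Haar probability measure on $G_K$. The mean number of fixed points on a finite $G_K$-set is its number of orbits. Hence Lemmas~\ref{lm:adj} and~\ref{lm:orbits} and Proposition~\ref{prop:E} give
\begin{equation}\label{eq:means}
 \int\chi_p=0,\qquad \int\chi_p^2\ll1,\qquad
 \int e_p\le\frac{|E_p|}{|\Gamma_p|}\ll\frac1p .
\end{equation}

\begin{lm}\label{lm:orth}
For each $p>c$, we have $\int\chi_p\chi_q=0$ for all but at most $g(2g+1)$ primes $q$ with $c<q<p$.
\end{lm}

\begin{proof}
Discard those $q$ which are roots of $\prod_{i=1}^{2g}(x^i-1)$ modulo $p$. There are at most $g(2g+1)$ of them. For the others, $p\nmid|\GL_{2g}(\F_q)|$, so $\ker\overline\rho_q$ has index prime to $p$ in $G_K$. Its image in $\Gamma_p$ is normal of index prime to $p$, and thus contains all elements of $p$-power order.

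By Lemma~\ref{lm:orbits}, $\ker\overline\rho_q$ is transitive on $Y_p$. It acts trivially on the transitive $G_K$-set $Y_q$, so $G_K$ is transitive on $Y_p\times Y_q$. Therefore $\int(\chi_p+1)(\chi_q+1)=1$, and the claim follows from \eqref{eq:means}.
\end{proof}

For $z>c$, let $\cP$ be the set of primes in $(z,2z]$ which split completely in $M$, and put $N=|\cP|$. If $N\geq1$, define
\[
 \Phi=\Big(\frac1N\sum_{p\in\cP}\chi_p\Big)^2+\frac4N\sum_{p\in\cP}e_p .
\]
This is a non-negative, locally constant class function on $G_K$.

\begin{prop}\label{prop:Phi}\leavevmode
\begin{enumerate}
\item If $v\in S_{A,M}$ lies above no prime of $\cP$, then $\Phi(\Frob_v)\ge1$.
\item We have $\int\Phi\ll1/N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Evaluate all functions at $\Frob_v$. For $p\in\cP$, Lemma~\ref{lm:adj}(3) and Definition~\ref{def:E} show that $\chi_p\ge1$ or $e_p=1$. As $\chi_p\ge-1$, in both cases $2e_p\ge1-\chi_p$. Writing $u$ for the average of the $\chi_p$, we get
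\[
 \Phi\ge u^2+2(1-u)=(u-1)^2+1\ge1 .
\]

(2) Expand the square. By Lemma~\ref{lm:orth}, only $O(N)$ of the $N^2$ integrals $\int\chi_p\chi_q$ are non-zero. Each is $O(1)$ by \eqref{eq:means} and the Cauchy--Schwarz inequality. Finally $\sum_{p\in\cP}\int e_p\ll N/z\ll1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
For fixed $z$, Proposition~\ref{prop:Phi} and the Chebotarev density theorem give
\[
 \ud(S_{A,M})\le\int\Phi\ll\frac1N .
\]
The primes which split completely in $M$ have positive natural density, so $N\to\infty$ as $z\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thmB}}
We use the same function $\Phi$, and let $z$ grow with $X$.

\subsubsection{Background on effective Chebotarev}
Write $\delta_k=|\mathrm{disc}(k)|^{1/[k:\Q]}$ for the root discriminant of a number field $k$. It does not increase on passing to a subfield. For a Galois extension $l/k$, Hensel's bound \cite[Proposition 5]{S1} gives
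\begin{equation}\label{eq:Hensel}
 \delta_l\le\delta_k\,[l:k]\prod p ,
\end{equation}
where $p$ runs over the primes below the places ramified in $l/k$. We use the theorem of Lagarias--Odlyzko \cite{LO} in the form \cite[Th\'eor\`eme 4]{S1}.

\begin{thm}\label{thm:Ch}
Let $l/k$ be a Galois extension of number fields, and $C$ a union of conjugacy classes in its Galois group. Assume the GRH for the zeta function of $l$. For $X\ge2$, the number of unramified places of $k$ with norm at most $X$ and Frobenius in $C$ is
\[
 \frac{|C|}{[l:k]}\Li(X)+O\bigl(|C|\,[k:\Q]\,X^{1/2}\log(\delta_lX)\bigr),
\]
with an absolute implied constant.
\end{thm}

The case $l=k$ is the prime ideal theorem. Let $\Sigma_k(X)$ be the set of places of $k$ whose norm is a prime number in $(X^{1/2},X]$. Every other place of norm at most $X$ lies above a prime $\le X^{1/2}$, so there are at most $[k:\Q]X^{1/2}$ of them. Theorem~\ref{thm:Ch} therefore remains true if only places in $\Sigma_k(X)$ are counted.

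\subsubsection{Applications}
Put $z=X^{1/(2d)}$. We may assume that $S_{A,M}(X)$ is non-empty, and that $X$ is large in terms of $A$ and $K$. In particular $z>c$, and $X^{1/2}$ exceeds $2z$ and all primes below the places of bad reduction.

\begin{lm}\label{lm:N}
We have $N\gg z/\log z$.
\end{lm}

\begin{proof}
Pick $v\in S_{A,M}(X)$. Then $M/\Q$ is Galois of degree at most $(2g)!$. It is unramified outside the discriminant of the square-free part of $P_v$, a non-zero integer of absolute value at most $(2X^{1/2})^{4g^2}$. So \eqref{eq:Hensel} gives $\log\delta_M\ll\log X\ll\log z$. By Theorem~\ref{thm:Ch} for $M/\Q$,
\[
 N=\frac{\Li(2z)-\Li(z)}{[M:\Q]}+O(z^{1/2}\log z)\gg\frac z{\log z}.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:sum}
We have
\[
 \sum_{v\in\Sigma_K(X)}\Phi(\Frob_v)=\Li(X)\int\Phi+O\bigl(z^{d-1}X^{1/2}\log X\bigr).
\]
\end{lm}

\begin{proof}
It suffices to prove this with $\Phi$ replaced by $e_p$ or $\chi_p\chi_q$, where $p,q\in\cP$ may be equal. The extension $K(A[p],A[q])/K$ has degree at most $(2z)^{8g^2}$, and ramifies only above $pq$ and at places of bad reduction. It is therefore unramified at $\Sigma_K(X)$, and by \eqref{eq:Hensel} each of its subfields $k$ satisfies $\log\delta_k\ll\log X$.

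For $e_p$, apply Theorem~\ref{thm:Ch} to the extension of $K$ with group $\Gamma_p$ and to $C=E_p\cap\Gamma_p$. Here $|C|\ll z^{d-1}$ by Proposition~\ref{prop:E}.

For $\chi_p\chi_q$, write
\[
 \chi_p(\sigma)\chi_q(\sigma)=|(Y_p\times Y_q)^\sigma|-|Y_p^\sigma|-|Y_q^\sigma|+1 .
\]
Let $\Omega$ be an orbit of $G_K$ on $Y_p\times Y_q$, $Y_p$, $Y_q$ or a point. Let $k$ be the fixed field of the stabiliser of an element of $\Omega$, so that $[k:K]=|\Omega|$. For $v\in\Sigma_K(X)$, the fixed points of $\Frob_v$ on $\Omega$ correspond to the places of $k$ above $v$ with the same norm as $v$. By the prime ideal theorem,
\[
 \sum_{v\in\Sigma_K(X)}|\Omega^{\Frob_v}|=|\Sigma_k(X)|
 =\Li(X)+O\bigl(|\Omega|X^{1/2}\log X\bigr).
\]
Now add over all orbits, with the signs above. Since $\sigma\mapsto|\Omega^\sigma|$ has mean $1$, the main terms add up to $\Li(X)\int\chi_p\chi_q$. The total size of the orbits is $(|Y_p|+1)(|Y_q|+1)\ll z^{d-1}$ by Lemma~\ref{lm:orbits}.
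\end{proof}

\subsubsection{Conclusion of the proof}
No place in $\Sigma_K(X)$ lies above $\cP$. Proposition~\ref{prop:Phi} and Lemmas~\ref{lm:N} and~\ref{lm:sum} therefore give
\[
 |S_{A,M}(X)|\le[K:\Q]X^{1/2}+\sum_{v\in\Sigma_K(X)}\Phi(\Frob_v)
 \ll\frac{\log z}{z}\Li(X)+z^{d-1}X^{1/2}\log X .
\]
As $z=X^{1/(2d)}$, the right hand side is $O(X^{1-\frac1{2d}}\log X)$. \qed

\end{document}
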